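\documentclass{amsart}

\usepackage{amssymb,amsrefs,booktabs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hi}{H^{\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\bCl}{\mathbb{C}l}

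\begin{document}

\title[A direct proof of the reconstruction theorem]{A direct proof of the
reconstruction theorem for real almost-commutative spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 58B34, Secondary 46L87}

\keywords{Spectral triple, Reconstruction theorem, Real structure,
Dirac-type operator}

\begin{abstract}
We give a short, self-contained proof of \'Ca\'ci\'c's reconstruction theorem
for real almost-commutative spectral triples. The existing proof takes the base
manifold from Connes's reconstruction theorem. We construct the manifold
directly, by averaging a function over commuting flows, and thereby reprove
Connes's theorem for strongly regular triples as well. Neither the dimension
axiom nor the absolute continuity axiom is used.
\end{abstract}

\maketitle

Gel'fand theory attaches a compact space to any spectral triple with commutative
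algebra, and the task of a reconstruction theorem is to show that this space is
a manifold. Following work of Rennie--V\'arilly~\cite{RV}, this was achieved by
Connes~\cite{Con}*{Thm.\ 1.1}. \'Ca\'ci\'c extended the result first to
almost-commutative spectral triples~\cite{Ca12} and then to real
ones~\cite{Ca13}, arriving at the following statement.

\begin{thm}
Every real almost-commutative spectral triple $(A,H,D,J)$ is unitarily
equivalent to one of the form $(C^\infty(X,\cA),L^2(X,\cE),D,J)$, with $X$ a
compact oriented Riemannian manifold, $\cA$ a bundle of algebras, $(\cE,J)$ a
real Clifford $\cA$-bimodule, and $D$ a compatible Dirac-type operator.
\end{thm}

The proof in \cite{Ca13} is a reduction to \cite{Ca12}*{Thm.\ 2.17}. That result
is obtained by perturbing $D$ until Connes's theorem applies, checking that each
axiom survives the perturbation, and appealing to \cite{GBVF}*{Ch.\ 11} and
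\cite{BvS}. The main difficulty thus lies in Connes's 82-page paper. There,
derivations are shown to be dissipative and are integrated by the Hille--Yosida
theorem; the candidate charts are shown to be open and to have absolutely
continuous spectral measure; and their multiplicity is bounded by combining
Voiculescu's theorem with a localised Dixmier trace estimate. We know of no
earlier proof that avoids this route.

In this paper we prove the theorem from the axioms, using only textbook analysis
and none of the results just mentioned. The manifold comes from three
observations.
\begin{enumerate}
\item Gradient vector fields have flows, by an energy estimate, and the fields
dual to a candidate chart commute.
\item Hence the average of a suitably supported function over a small cube of
flow times has zero differential near the centre of the chart.
\item A function with zero differential is locally constant, because smooth
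vectors are continuous sections.
\end{enumerate}
Applied to a function that vanishes on the local orbit of a point, these show
that the orbit is a neighbourhood of that point, and the flow times are then
coordinates. No multiplicity has to be estimated, and no Dixmier trace appears.

Several ingredients are borrowed. The Sobolev topology on the algebra, the
composition of flows to parametrise an orbit, and the extraction of symbols by
conjugation with $e^{i\nu b}$ all come from Connes~\cite{Con}*{\S\S 2--6}, and
the smooth functional calculus from \cite{RV}. The flows are built by the
Galerkin form of the energy method for symmetric hyperbolic
systems (cf.~\cite{Fr}), and commuting dual fields are familiar from the usual
proof of Frobenius's theorem. Our contribution is to use commutation, together
with (2) and (3), in place of the measure-theoretic part of Connes's argument.

Two phrases in the definitions of \cite{Ca13} make the theorem false if they are
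taken literally. Remark~\ref{readings} gives the readings that its proof
requires, and \S\ref{examples} shows that they are forced.

\section{Preliminaries}

We first collect the definitions that enter the theorem. A \emph{spectral
triple} $(A,H,D)$ consists of a $*$-algebra $A\ni1$ of bounded operators on a
Hilbert space $H$ and a self-adjoint operator $D$ with compact resolvent, such
that each $[D,a]$ is bounded. It is \emph{even} if $H$ has a grading $\gamma$
that commutes with $A$ and anticommutes with $D$. We write
$\Hi:=\bigcap_k\dom D^k$ and $\delta:=[\abs{D},\cdot\,]$. Inner products are
linear in the second variable, and the fibre of a bundle may depend on the
connected component of the base.

\subsection{Commutative spectral triples}

Let $(B,H,D)$ be a spectral triple with $B$ commutative, put $c(b):=[D,b]$, and
let $p$ be a natural number. We shall use the following four axioms.
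\begin{itemize}
\item[(C1)] \textbf{Order one}: $[c(a),b]=0$ for $a,b\in B$.
\item[(C2)] \textbf{Finiteness}: $\Hi$ is a finitely generated projective
$B$-module.
\item[(C3)] \textbf{Strong regularity}: every element of $\End_B(\Hi)$ extends
to a bounded operator in $\bigcap_k\dom\delta^k$.
\item[(C4)] \textbf{Orientability}: for finitely many $a^j_l\in B$, the operator
\begin{equation}\label{chi}
 \chi=\sum_l\sum_{\sigma\in S_p}\sgn(\sigma)\,
 a_l^0\,c(a_l^{\sigma(1)})\cdots c(a_l^{\sigma(p)})
\end{equation}
is a self-adjoint unitary with $c(b)\chi=(-1)^{p+1}\chi c(b)$ for $b\in B$.
\end{itemize}
Equation~\eqref{chi} says that $\chi$ represents an antisymmetric Hochschild
$p$-cycle.

\begin{definition}[\cite{Ca13}*{\S 1.1}, after \cite{Con}]\label{comm}
The triple $(B,H,D)$ is a \emph{$p$-dimensional commutative spectral triple} if
it satisfies (C1)--(C4), has metric dimension $p$, and is absolutely continuous.
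It is \emph{Dirac-type} if $c(b)^2\in B$ for all $b\in B$.
\end{definition}

Metric dimension is a growth condition on the eigenvalues of $D$, and absolute
continuity expresses the inner product of $H$ through a Dixmier trace. We shall
need neither of them, nor the Dirac-type condition.

\subsection{Real almost-commutative spectral triples}

The signs attached to a $KO$-dimension $n\bmod 8$ are as follows:
\[
\begin{array}{ccccccccc}
\toprule
n & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
\midrule
\eps   & + & + & - & - & - & - & + & + \\
\eps'  & + & - & + & + & + & - & + & + \\
\eps'' & + &   & - &   & + &   & - &   \\
\bottomrule
\end{array}
\]
A spectral triple $(A,H,D)$, even if $n$ is even, is \emph{real of
$KO$-dimension $n$} when it is equipped with an antiunitary $J$ such that
\begin{gather}
J^2=\eps,\qquad DJ=\eps'JD,\qquad
J\gamma=\eps''\gamma J\quad(n\text{ even}),\label{signs}\\
[a,b^o]=0,\qquad [[D,a],b^o]=0\qquad(a,b\in A),\label{order}
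\end{gather}
where $b^o:=Jb^*J^*$. The standard conditions \eqref{order} are used tacitly in
\cite{Ca13}. The first makes $\tilde A_J:=\{a\in A\mid a^o=a\}$ a central unital
$*$-subalgebra of $A$.

\begin{definition}[\cite{Ca13}*{\S\S 1.2, 2.4}]\label{ac}
A real spectral triple $(A,H,D,J)$ is \emph{real almost-commutative} of metric
dimension $p$ if, for $B:=\tilde A_J$,
\begin{enumerate}
\item $(B,H,D)$ is a $p$-dimensional commutative spectral triple of Dirac type;
\item $A$ is a $*$-subalgebra of $\End_B(\Hi)$ and a finitely generated
projective $B$-submodule of it, in the sense of being a direct summand;
\item $A$ commutes with $c(b)$ for every $b\in B$.
\end{enumerate}
\end{definition}

On the geometric side, let $X$ be a compact oriented Riemannian manifold. A
\emph{Clifford module} is a Hermitian bundle $\cE\to X$ with an action $c$ of
$\bCl(X)$ in which real covectors are skew-adjoint and $c(u)^2=-\abs{u}^2$. A
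\emph{Dirac-type operator} on $\cE$ is a symmetric first-order differential
operator with $[D,f]=c(df)$, odd if $\cE$ is graded. A \emph{bundle of algebras}
is a locally trivial bundle of finite-dimensional $C^*$-algebras.

\begin{definition}[\cite{Ca13}*{\S 2.4}]\label{bimod}
Let $\cA\to X$ be a bundle of algebras. Let $\cE$ be a Clifford module, graded
by $\gamma$ if $n$ is even, on which $\cA$ and its opposite $\cA^o$ have
fibrewise faithful $*$-representations that commute with each other, with $c$,
and with $\gamma$. Let $J$ be an antiunitary bundle automorphism of $\cE$. Then
$(\cE,J)$ is a \emph{real Clifford $\cA$-bimodule of $KO$-dimension $n$} if
$J^2=\eps$, $J\gamma=\eps''\gamma J$ for $n$ even, and
\begin{equation}\label{flip}
 J\bigl(c(\omega)\,a\,b^o\bigr)^*J^*=c(\tau_{\eps'}\omega)\,b\,a^o
\end{equation}
for all sections $\omega$ of $\bCl(X)$ and $a,b$ of $\cA$. Here $\tau_{\eps'}$
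is the linear anti-involution of $\bCl(X)$ that equals $-\eps'$ on covectors. A
Dirac-type operator $D$ is \emph{$(\cA,J)$-compatible} if $DJ=\eps'JD$ and
$[[D,a],b^o]=0$ for all such $a,b$.
\end{definition}

\begin{remark}\label{readings}
The words ``direct summand'' do not appear in \cite{Ca13}. However, the
projectivity condition is introduced in \cite{Ca12}*{\S 2.3}, and used
thereafter, as the algebraic form of ``sub-bundle of $\End(\cE)$''. No
generality is lost by our reading, since the conclusion of the theorem implies
that $A$ is a direct summand. Likewise, $\cE$ is called an
$\cA\otimes\cA^o$-module in \cite{Ca13}, where modules are faithful by
convention; faithfulness can only be asked of each factor separately.
\end{remark}

\section{Reconstruction of (almost-)commutative spectral triples}

We now turn to the proof. Until \S\ref{acsec}, $(B,H,D)$ is any spectral triple
with $B$ commutative that satisfies (C1)--(C4). Let $X$ be the spectrum of the
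norm closure of $B$, so that $B$ is a dense $*$-subalgebra of $C(X)$.

\subsection{Smooth functions}

Give $\Hi$ the Hilbert norms $\norm{\xi}_k^2:=\sum_{j\le k}\norm{D^j\xi}^2$.
Since $D$ has compact resolvent, $\Hi$ is a separable Fr\'echet space in which
bounded sets are relatively compact. An operator $T$ on $\Hi$ has \emph{order
$m$} if $\norm{T\xi}_k\le C_k\norm{\xi}_{k+m}$ for all $k\ge0$. By (C3) and the
identities
\[
 \abs{D}^kT=\sum_j\tbinom kj\delta^j(T)\abs{D}^{k-j},\qquad
 [D^2,T]=2\delta(T)\abs{D}+\delta^2(T),
\]
we have that
\begin{equation}\label{reg}
 \text{$T$ has order $0$ and $[D^2,T]$ has order $1$,}\qquad T\in\End_B(\Hi).
\end{equation}
By (C1), this applies to $T=c(b)$.

Write $\Hi=qB^N$ with $q\in M_N(B)$ idempotent. Then elements of $\Hi$ are
continuous sections of the bundle $\cE$ with fibres $\cE_x:=q(x)\bC^N$, and
$\End_B(\Hi)=qM_N(B)q$. Let $\theta_{ij}:=qE_{ij}q$ be the compressed matrix
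units. The entry $T_{jk}\in B$ of an endomorphism $T$ acts on $\Hi$ as
$\sum_i\theta_{ij}T\theta_{ki}$, so that
\begin{equation}\label{entries}
 \abs{T_{jk}(x)}\le C\norm{T},\qquad x\in X,
\end{equation}
where $\norm{T}$ is the operator norm on $H$.

The function $\tr q$ takes finitely many values, so any function of it is a
polynomial in it and lies in $B$. The indicator of its zero set annihilates
$\Hi$, and is therefore $0$. Thus every $\cE_x$ is non-zero and
$(\tr q)^{-1}\in B$. Regard $(\Hi)^N$ as $qM_N(B)$, and put
\[
 \eta:=q\in(\Hi)^N,\qquad \lambda:=(\tr q)^{-1}\tr\colon(\Hi)^N\to B .
\]
Then $\lambda$ is $B$-linear and $\lambda(\eta)=1$. We give $B$ the norms
$\norm{b}_k:=\norm{b\eta}_k$.

\begin{lemma}[cf.\ \cite{Con}*{\S 2}, \cite{RV}*{Prop.\ 2.8}]\label{smooth}
The following hold.
\begin{enumerate}
\item $B$ is a separable Fr\'echet space with jointly continuous
multiplication. The inclusion $B\to C(X)$ and all $B$-linear maps $\Hi\to B$ are
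continuous, and $\norm{b\zeta}_k\le C_{k,\zeta}\norm{b}_k$ for $\zeta\in\Hi$.
\item If $s=(s_1,\dots,s_m)$ is a tuple of real elements of $B$ and
$F\in C^\infty(\bR^m)$, then $F(s)\in B$, and the chain rule holds for $c$ and
for every continuous derivation of $B$. In particular, nowhere vanishing
elements of $B$ are invertible.
\item Every open $W\subset X$ is $\{f>0\}$ for some $f\ge0$ in $B$.
\item If $\xi\in\Hi$ vanishes on an open set, so does $D\xi$. Hence $c(b)$
vanishes on any open set on which $b$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{reg}, all $B$-linear maps between powers of $\Hi$ have order $0$.
So $B\eta$, the range of the idempotent $\lambda(\cdot)\eta$, is closed. The
same fact, applied to $\lambda(\cdot)\zeta$ and to $\phi(\cdot)\eta$ for
$B$-linear $\phi\colon\Hi\to B$, gives the estimate and the continuity of
$\phi$. Multiplication is separately, hence jointly, continuous. By the
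estimate, the inclusion of $B$ into the bounded operators on $H$ has closed
graph, so it is continuous.

(2) For a polynomial $F$ we have
$D(F(s)\xi)=F(s)D\xi+\sum_j(\partial_jF)(s)c(s_j)\xi$. Iterating,
$D^k(F(s)\eta)=\sum_{\abs{\beta}\le k}(\partial^\beta F)(s)\eta_{k,\beta}$ with
vectors $\eta_{k,\beta}$ independent of $F$. Therefore
$\norm{F(s)}_k\le C_k\max_{\abs{\beta}\le k}\sup_{s(X)}\abs{\partial^\beta F}$,
and the claim follows from the density of polynomials in $C^\infty(\bR^m)$.

(3) By (1), $C(X)$ is separable, so $W$ is a countable union of compact sets
$K_m$. By density, some real element of $B$ is positive on $K_m$ and negative
off $W$. By (2), some $f_m\ge0$ in $B$ is then positive on $K_m$ and zero off
$W$. Take $f:=\sum_m2^{-m}f_m/(1+\norm{f_m}_m)$.

(4) If $\xi$ vanishes on $W=\{f>0\}$, then
$0=D(f^2\xi)=f^2D\xi+2c(f)f\xi=f^2D\xi$.
\end{proof}

By (1), convergence in $\Hi$ implies uniform convergence of sections. This has
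the following consequence, on which the construction of charts will rest.

\begin{lemma}\label{constant}
Let $h\in B$ satisfy $h\ge0$ and $h(x)=0$. If $c(h)$ vanishes near $x$, then so
does $h$.
\end{lemma}

\begin{proof}
Choose $\xi\in\Hi$ with $\xi(x)\ne0$, supported in an open set on which
$c(h)=0$. By Lemma~\ref{smooth}(4), $c(h)D^k\xi=0$ for all $k$, and so
\[
 D^k(e^{-\nu h}\xi)=e^{-\nu h}D^k\xi .
\]
As $\nu\to\infty$, the operators $e^{-\nu h}$ converge strongly on $H$ by the
spectral theorem. Hence $e^{-\nu h}\xi$ converges in $\Hi$, and therefore
uniformly. Its pointwise limit $1_{\{h=0\}}\xi$ is thus continuous. Being
non-zero at $x$, it is non-zero near $x$.
\end{proof}

\subsection{Covectors and vector fields}

Our candidate for the cotangent space at $x$ is the real vector space
\[
 V_x:=\{c(b)(x)\mid b=b^*\in B\}\subset\End(\cE_x),
\]
and our candidate for the metric is
$\Gamma(a,b):=-\tfrac12\bigl(c(a)c(b)+c(b)c(a)\bigr)$.

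\begin{lemma}[cf.\ \cite{Con}*{\S 5}]\label{clifford}
The form $\Gamma$ takes values in $B$. Each $V_x$ has dimension $p$ and carries
a Euclidean norm with $u^2=-\abs{u}^2$.
\end{lemma}

\begin{proof}
Let $b$ be real, $T\in\End_B(\Hi)$ and $\xi\in\Hi$. Since
$e^{-i\nu b}De^{i\nu b}=D+i\nu c(b)$, \eqref{reg} gives
\[
 \norm{[(D+i\nu c(b))^2,T]\xi}=\norm{[D^2,T]e^{i\nu b}\xi}=O(\nu),
 \qquad\nu\to\infty.
\]
The coefficient of $\nu^2$ must vanish, so $[c(b)^2,T]=0$. Thus $c(b)^2$ is
scalar in each fibre, and equals $(\tr q)^{-1}\tr(c(b)^2)\in B$. By
polarisation, $\Gamma$ is $B$-valued.

Next, $f:=\Gamma(b,b)=c(b)^*c(b)\ge0$, and
$\norm{e^{-\nu f}c(b)}^2=\sup_X fe^{-2\nu f}\to0$. By \eqref{entries}, $f(x)=0$
therefore forces $c(b)(x)=0$. So $u\mapsto-u^2$ is a positive definite quadratic
form on $V_x$.

Let $u_1,\dots,u_d$ be an orthonormal basis of $V_x$. By \eqref{chi}, $\chi(x)$
is a linear combination of products of $p$ distinct $u_j$. Conjugation by $u_i$
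multiplies such a product by $(-1)^{p+1}$ if $u_i$ occurs in it, and by $(-1)^p$
otherwise. Summing over $i$ and comparing with (C4), we get
$(p-(d-p))\chi(x)=d\,\chi(x)$. Since $\chi(x)^2=1$, it follows that $d=p$.
\end{proof}

By a \emph{vector field} we shall mean a derivation of $B$ that is a finite sum
$v=\sum_lf_l\Gamma(a_l,\cdot)$ with $f_l,a_l\in B$ real. Note that $v(b)(x)$ is
a linear function of $c(b)(x)$. We lift $v$ to the operator
\[
 P:=-\tfrac14\sum_l\bigl(f_l[D^2,a_l]+[D^2,a_l]f_l\bigr)
\]
on $\Hi$. From $[D^2,a]=Dc(a)+c(a)D$, $[D,[D^2,a]]=[D^2,c(a)]$ and \eqref{reg},
we read off that
\begin{equation}\label{lift}
 [P,b]=v(b),\qquad \text{$P$ is skew-symmetric},\qquad
 \text{$P$ and $[D,P]$ have order $1$}.
\end{equation}
In particular $v(b)\eta=P(b\eta)-bP\eta$, so $v$ is continuous. The next two
lemmas both come from the bound on $[D,P]$.

\begin{lemma}[cf.\ \cite{Con}*{\S\S 3, 6}]\label{flow}
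For each vector field $v$ there is a continuous flow $\Phi_t$ on $X$ such that
$\alpha_tb:=b\circ\Phi_t$ defines a jointly continuous action of $\bR$ on $B$,
with $\frac{d}{dt}\alpha_tb=v\alpha_tb=\alpha_tvb$ in $B$.
\end{lemma}

\begin{proof}
On $(\Hi)^N$ put $M\xi:=\bigl(v(\lambda\xi)-\lambda(P\xi)\bigr)\eta$ and
$R:=P+M$, so that $\lambda R=v\lambda$. By \eqref{lift}, $M$ is $B$-linear,
hence of order $0$. Also
$\re\ip{D^j\xi,D^jP\xi}=\re\ip{D^j\xi,[D^j,P]\xi}$, where $[D^j,P]$ has order
$j$. Thus
\[
 \abs{\re\ip{\xi,R\xi}_k}\le C_k\norm{\xi}_k^2 .
\]
The finite rank projections $\Pi_\nu:=1_{[-\nu,\nu]}(D)$ are orthogonal for
every $\ip{\cdot,\cdot}_k$ and converge strongly to $1$. By Gr\"onwall's
inequality, the curves $\xi_\nu(t):=\exp(t\Pi_\nu R\Pi_\nu)\Pi_\nu(b\eta)$
satisfy $\norm{\xi_\nu(t)}_k\le e^{C_k\abs{t}}\norm{b}_k$. As $R$ has order $1$,
their derivatives are also locally bounded in every norm, uniformly in $\nu$. By
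Arzel\`a--Ascoli, a subsequence converges locally uniformly to a solution of
$\xi(t)=b\eta+\int_0^tR\xi(r)\,dr$. Then $b(t):=\lambda\xi(t)$ satisfies
\begin{equation}\label{ode}
 b'(t)=v(b(t)),\qquad b(0)=b,\qquad
 \norm{b(t)}_k\le C'_ke^{C_k\abs{t}}\norm{b}_k .
\end{equation}
Any $C^1$ solution of $a'=v(a)$ in $B$ obeys
\[
 \bigl|\tfrac{d}{dt}\norm{a}_0^2\bigr|
 =2\abs{\re\ip{a\eta,P(a\eta)-aP\eta}}
 =2\abs{\re\ip{a\eta,aP\eta}}\le C\norm{a}_0^2 ,
\]
so solutions are determined by their initial values.

Linear combinations, products and time translates of solutions are solutions.
Hence $\alpha_tb:=b(t)$ is a group of algebra automorphisms. It is jointly
continuous by \eqref{ode}, and so commutes with its generator $v$. By
Lemma~\ref{smooth}(2), the spectrum of $b$ in $B$ is its range, so $\alpha_t$
preserves the supremum norm. It therefore extends to $C(X)$ and comes from a
homeomorphism $\Phi_t$. The flow is continuous because each function
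$(t,y)\mapsto b(t)(y)$ is.
\end{proof}

\begin{lemma}\label{bracket}
Let $v,v'$ be vector fields, let $w:=[v,v']$, and let $b\in B$ be real. If
$c(b)(y)=0$, then $w(b)(y)=0$.
\end{lemma}

\begin{proof}
Let $P,P'$ be the lifts. For $T\in\End_B(\Hi)$ and $a\in B$ we have
$[[P,T],a]=[v(a),T]=0$, so $[P,T]\in\End_B(\Hi)$. Now $P'$ is a sum of terms
$TDT'$ with $T,T'\in\End_B(\Hi)$, and $[P,D]$ has order $1$. Hence $S:=[P,P']$
has order $1$. Moreover $[S,a]=w(a)$. Applying $S$ to $e^{i\nu b}\xi$ gives
\[
 \norm{S\xi+i\nu w(b)\xi}\le C\bigl(\norm{\xi}+\norm{D\xi+i\nu c(b)\xi}\bigr),
\]
and letting $\nu\to\infty$ gives $\norm{w(b)\xi}\le C\norm{c(b)\xi}$. Thus
$w(b)^2\le C^2\Gamma(b,b)$ as operators on $H$, and therefore as functions
on $X$.
\end{proof}

\subsection{Commutative spectral triples}

We are now in a position to construct charts.

\begin{proposition}\label{charts}
Each $x\in X$ has an open neighbourhood $O$ and real $s_1,\dots,s_p\in B$ such
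that $s=(s_1,\dots,s_p)$ maps $O$ homeomorphically onto an open subset of
$\bR^p$, and every $b\in B$ is a smooth function of $s$ on $O$.
\end{proposition}

\begin{proof}
\emph{Commuting fields.} Choose real $s_j\in B$ vanishing at $x$ such that the
$c(s_j)(x)$ form a basis of $V_x$. By Lemma~\ref{smooth}(2), some real matrix
$(f_{ij})$ over $B$ is inverse to $(\Gamma(s_i,s_j))$ on an open set $U\ni x$.
The vector fields $v_i:=\sum_jf_{ij}\Gamma(s_j,\cdot)$ satisfy
$v_i(s_k)=\delta_{ik}$ on $U$. For $y\in U$ the $c(s_j)(y)$ are independent, so
they form a basis of $V_y$ by Lemma~\ref{clifford}. Hence
\begin{equation}\label{expand}
 c(b)=\sum_jv_j(b)\,c(s_j)\quad\text{on }U,\qquad b\in B .
\end{equation}
By Lemma~\ref{smooth}(4), $[v_i,v_j]s_k=0$ on $U$. For real $b$ and $y\in U$,
Lemma~\ref{bracket} applies to $b-\sum_kv_k(b)(y)s_k$, and gives
$([v_i,v_j]b)(y)=0$. So $[v_i,v_j]b$ vanishes on $U$ for all $b\in B$.

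\emph{Commuting flows.} Let $\alpha^j$ be the action generated by $v_j$. For
$t\in\bR^p$ write
\[
 \alpha_tb:=\alpha^1_{t_1}\cdots\alpha^p_{t_p}b=b\circ\Phi_t ;
\]
by Lemma~\ref{flow}, this is a smooth $B$-valued function of $t$. Let
$\abs{\cdot}$ be the maximum norm on $\bR^p$. Choose a cube
$Q=\{\abs{t}\le2\rho\}$ and an open $W\ni x$ so small that $\abs{s}<\rho$ on $W$
and $\Phi_t(W)\subset U$ for $t\in Q$. Then
\begin{equation}\label{box}
 s\circ\Phi_t=s+t,\qquad v_j\alpha_tb=\partial_{t_j}\alpha_tb
 \qquad\text{on $W$, for $t\in Q$, $b\in B$.}
\end{equation}
Indeed, the path from $y\in W$ to $\Phi_ty$ that follows the $p$ flows in turn
consists of the points $\Phi_{(t_1,\dots,t_{i-1},r,0,\dots,0)}y$ with $r$
between $0$ and $t_i$, and so stays in $U$. This gives the first identity. For
the second, start from
$\partial_{t_j}\alpha_tb=\alpha^1_{t_1}\cdots\alpha^{j-1}_{t_{j-1}}v_j
\alpha^j_{t_j}\cdots\alpha^p_{t_p}b$ and move $v_j$ to the left by means of
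\[
 \alpha^i_{t_i}v_j-v_j\alpha^i_{t_i}
 =\int_0^{t_i}\alpha^i_r\,[v_i,v_j]\,\alpha^i_{t_i-r}\,dr .
\]
Evaluated at $y$, each error term is an integral of values of functions
$[v_i,v_j]b'$ at points of the same path, so it vanishes.

\emph{Averaging.} We claim that the compact set $L:=\{\Phi_tx\mid t\in Q\}$ is a
neighbourhood of $x$. By Lemma~\ref{smooth}(3), there is $f\ge0$ in $B$ whose
zero set is exactly $L\cup\{\abs{s}\ge\rho\}$. Put
\[
 h:=\int_Q\alpha_tf\,dt\in B .
\]
Then $h\ge0$ and $h(x)=0$. For $y\in W$ and $t\in\partial Q$ we have
$\abs{s(\Phi_ty)}>\rho$, and hence $f(\Phi_ty)=0$. By \eqref{box}, therefore,
\[
 v_j(h)(y)=\int_Q\partial_{t_j}f(\Phi_ty)\,dt=0,\qquad y\in W .
\]
So $c(h)=0$ on $W$ by \eqref{expand}, and Lemma~\ref{constant} gives an open set
$O$ with $x\in O\subset W$ on which $h=0$. The integrand $f(\Phi_ty)$ is
continuous and non-negative, so $f=0$ on $O$. Since $\abs{s}<\rho$ on $O$, this
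means that $O\subset L$, as claimed.

By \eqref{box}, $t\mapsto\Phi_tx$ is a homeomorphism $Q\to L$ with inverse $s$.
Thus $s(O)$ is open in $Q$; it misses $\partial Q$, so it is open in $\bR^p$. In
this chart, $b\in B$ is the smooth function $t\mapsto(\alpha_tb)(x)$.
\end{proof}

It remains to identify the metric, the orientation and the inner product.

\begin{theorem}[cf.\ Connes \cite{Con}*{Thm.\ 1.1}, \'Ca\'ci\'c
\cite{Ca12}*{Cor.\ 2.19}]\label{commrecon}
Let $(B,H,D)$ be a spectral triple with $B$ commutative that satisfies
\textup{(C1)--(C4)}. Then $X$ is a compact oriented Riemannian $p$-manifold,
$\cE$ is a Clifford module, and
\[
 B=C^\infty(X),\qquad \Hi=C^\infty(X,\cE),\qquad H=L^2(X,\cE).
\]
The restriction of $D$ to $\Hi$ is an essentially self-adjoint Dirac-type
operator.
\end{theorem}

\begin{proof}
The charts of Proposition~\ref{charts} have their coordinates in $B$, so they
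are smoothly compatible, and $B\subset C^\infty(X)$. By Lemma~\ref{smooth}, $B$
contains a finite partition of unity subordinate to them. Any smooth function is
therefore a finite sum of terms $\phi F(s)$ with $\phi\in B$ and
$F\in C^\infty(\bR^p)$, and lies in $B$. So $B=C^\infty(X)$, the idempotent $q$
is smooth, and $\Hi=C^\infty(X,\cE)$.

By Lemma~\ref{smooth}(2) and (4), $v_j=\partial_j$ in each chart. By
\eqref{expand}, $db_x\mapsto c(b)(x)$ is then an isomorphism $T^*_xX\to V_x$.
Thus $g(da,db):=\Gamma(a,b)$ is a Riemannian metric, and $c(db):=c(b)$ defines
an action of $\bCl(X)$. The operator $D$ is local and satisfies
$D(b\xi)=bD\xi+c(db)\xi$, so it is a first-order differential operator. By the
spectral theorem, $\Hi$ is a core for it.

With the notation of \eqref{chi}, let
$\omega:=p!\sum_la_l^0\,da_l^1\wedge\dots\wedge da_l^p$. If
$\omega_x=\kappa\,u_1\wedge\dots\wedge u_p$ in an orthonormal basis of
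$T_x^*X=V_x$, then $\chi(x)=\kappa\,u_1\cdots u_p$, whence
$1=\chi(x)^2=(-1)^{p(p+1)/2}\kappa^2$. So $i^{p(p+1)/2}\omega$ is a real,
nowhere vanishing $p$-form, and it orients $X$.

Finally, for $\xi,\zeta\in\Hi$ let $\mu(\xi,\zeta)$ be the complex measure
$b\mapsto\ip{\xi,b\zeta}$ on $X$; it is $B$-sesquilinear in $(\xi,\zeta)$. In a
chart, let $P_j$ be the lift of $v_j=\partial_j$. By \eqref{lift},
\[
 \partial_j\mu(\xi,\zeta)=\mu(P_j\xi,\zeta)+\mu(\xi,P_j\zeta)
\]
as distributions. The matrix $m$ of $\mu$ in a local frame therefore satisfies
$\partial_jm=\Theta_j^*m+m\Theta_j$, where the smooth matrix $\Theta_j$ gives
the action of $P_j$ on the frame. If $m$ lies in some local Sobolev space, as
any measure does, these equations place it in the next one; so $m$ is smooth.
Along a line segment they integrate to $m(t)=G(t)^*m(0)G(t)$ with $G(t)$
invertible, so the matrix $m\ge0$ has locally constant rank. A non-trivial
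kernel would then have a non-zero, compactly supported smooth section $\xi$,
with $\norm{\xi}^2=\int\xi^*m\,\xi=0$, which is absurd. Hence $m$ is positive
definite, and
\begin{equation}\label{metric}
 \ip{\xi,b\zeta}=\int_Xb\,(\xi,\zeta)\,d\mathrm{vol}_g,\qquad b\in B,
\end{equation}
defines a smooth Hermitian metric $(\cdot,\cdot)$ on $\cE$ with $H=L^2(X,\cE)$.
As $b$ is arbitrary in \eqref{metric}, the adjoint of a bundle endomorphism on
$H$ is its fibrewise adjoint. In particular, real covectors are skew-adjoint.
\end{proof}

\begin{remark}
Connes's orientability condition implies (C4), so Theorem~\ref{commrecon}
contains \cite{Con}*{Thm.\ 1.1}, with the dimension and absolute continuity
hypotheses removed. We make no claim about the variant \cite{Con}*{Thm.\ 1.2},
in which a multiplicity hypothesis takes the place of strong regularity.
\end{remark}

\subsection{Almost-commutative spectral triples}\label{acsec}

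To pass from $B$ to $A$ we need local triviality. We use the fact that a
connection obeying the Leibniz rule trivialises a family of algebras, which
Boeijink--van den Dungen \cite{BvdD}*{\S 2.1} attribute to Hawkins.

\begin{lemma}\label{trivial}
Let $\cE$ be a Hermitian vector bundle, and let $\cA\subset\End(\cE)$ be a
smooth vector sub-bundle whose fibres are unital $*$-subalgebras. Then $\cA$ is
a bundle of algebras.
\end{lemma}

\begin{proof}
Let $\pi\colon\End(\cE)\to\cA$ be the Hilbert--Schmidt orthogonal projection.
Both $\cA$ and $\cA^\perp$ are stable under $*$ and under left and right
multiplication by $\cA$, so $\pi$ is a $*$-preserving $\cA$-bimodule map. Let
$\nabla$ be the connection on $\End(\cE)$ induced by a Hermitian connection on
$\cE$. Then $\pi\nabla$ is a connection on $\cA$ that commutes with $*$ and
satisfies $\pi\nabla(ab)=(\pi\nabla a)b+a(\pi\nabla b)$. Its parallel transport
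along the rays of a coordinate ball is a smooth trivialisation by
$*$-isomorphisms.
\end{proof}

We can now prove the theorem announced at the outset, in its precise form.

\begin{theorem}[\'Ca\'ci\'c \cite{Ca13}*{\S 2.4}]\label{main}
Suppose that $(A,H,D,J)$ is real almost-commutative, with $KO$-dimension
$n\bmod8$ and metric dimension $p$. Then there are a compact oriented Riemannian
$p$-manifold $X$, a bundle of algebras $\cA\to X$, a real Clifford
$\cA$-bimodule $(\cE,J)$ of $KO$-dimension $n\bmod 8$, and a unitary equivalence
\[
 (A,H,D,J)\cong(C^\infty(X,\cA),L^2(X,\cE),D,J)
\]
that carries $\tilde A_J$ to $C^\infty(X)$ and $D$ to an essentially
self-adjoint, $(\cA,J)$-compatible Dirac-type operator.
\end{theorem}

\begin{proof}
Theorem~\ref{commrecon}, applied to $B=\tilde A_J$, provides $X$ and $\cE$ and
identifies $D$. The algebra $A$ is a direct summand of
$\End_B(\Hi)=C^\infty(X,\End(\cE))$, so it is the space of sections of a
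sub-bundle $\cA$, namely the range of a smooth idempotent. By
Lemma~\ref{trivial}, $\cA$ is a bundle of algebras, and by
Definition~\ref{ac}(3) it commutes with the Clifford action.

The operator $J$, and $\gamma$ if $n$ is even, commute with $D$ up to sign, and
so preserve $\Hi$. Since $\gamma$ commutes with $A$, it is a grading of $\cE$
commuting with $\cA$. Since $Jf=\bar fJ$ for $f\in B$, $J$ is an antilinear
bundle map. It is fibrewise antiunitary by \eqref{metric}, because
$\ip{J\xi,fJ\zeta}=\ip{\zeta,f\xi}$.

Thus $T\mapsto JT^*J^*$ is a linear, $*$-preserving anti-involution of the
bundle $\End(\cE)$. Its restriction to $\cA$ is a faithful representation of
$\cA^o$, which commutes with $\cA$ and $c$ by \eqref{order}, and with $\gamma$
by \eqref{signs}. The anti-involution exchanges $a$ and $a^o$, and for real $f$
it sends $c(df)$ to $-J[D,f]J^*=-\eps'c(df)$. This proves \eqref{flip}. The
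remaining conditions of Definition~\ref{bimod} are among \eqref{signs} and
\eqref{order}.
\end{proof}

\begin{remark}
There is a variant in \cite{Ca13} in which $A$ is an algebra over $\bR$, the
base $\tilde A_J$ has trivial involution, and the commutative axioms refer to
$B=\tilde A_J+i\tilde A_J$. The same proof applies and gives
$\tilde A_J=C^\infty(X,\bR)$; in Lemma~\ref{trivial} one uses the real part of
the Hilbert--Schmidt product.
\end{remark}

\section{Two examples}\label{examples}

We close by justifying Remark~\ref{readings}. On $H=L^2(S^1,\bC^2)$, let
\[
 D:=-i\,\frac{d}{d\theta},\qquad J(\xi_1,\xi_2):=(\bar\xi_2,\bar\xi_1),
\]
and let $B:=C^\infty(S^1)$ act by scalars. Then $(B,H,D)$ consists of two copies
of the standard triple of the circle, so it is a $1$-dimensional commutative
spectral triple of Dirac type. Let $A$ be a $*$-algebra of smooth diagonal
matrices $a=(a_1,a_2)$ that contains $B$. We have $J^2=1$, $DJ=-JD$ and
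$a^o=(a_2,a_1)$. Hence $(A,H,D,J)$ is real of $KO$-dimension $1$, with
$\tilde A_J=B$, and conditions (1) and (3) of Definition~\ref{ac} hold.

\begin{example}
Let $z:=(\sin\theta,0)$ and $A:=B+Bz$. This is a $*$-algebra, since
$z^2=(\sin\theta)z$, and as a $B$-module it is free on $1$ and $z$. If
$\mathfrak m\subset B$ is the ideal of the point $\theta=0$, then
$A/\mathfrak mA\cong\bC[z]/(z^2)$. Were the conclusion of Theorem~\ref{main}
true for $A$, this quotient would be a fibre of $\cA$, and hence a
$C^*$-algebra. So projectivity of $A$ as an abstract module does not suffice in
Definition~\ref{ac}(2).
\end{example}

\begin{example}
Let $A$ consist of all smooth diagonal matrices. Then Theorem~\ref{main}
applies, and $\cA_x=\bC^2$. The four-dimensional algebra $\cA_x\otimes\cA_x^o$
acts on $\cE_x=\bC^2$ by diagonal matrices. Each factor acts faithfully, but the
tensor product does not.
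\end{example}

\end{document}
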